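\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}_d}
\newcommand{\s}{\mathrm{sc}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The density of states on random regular graphs]
{A short proof of the logarithmic rate of convergence\\
for the density of states on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a random Schr\"odinger operator, or the adjacency matrix, on a random
$d$-regular graph with $n$ vertices. Geisinger showed that its local
integrated density of states approaches that of the infinite tree at rate
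$1/\log_{d-1}n$.

We give a short proof with the same hypotheses and constants. One polynomial
division replaces the orthogonal polynomials, Hermite interpolation and
Gaussian quadrature of the original argument. We also treat growing degree and
give an application to eigenvectors.
\end{abstract}

\maketitle

\section{Introduction}

Since Wigner's work on the semicircle law \cite{Wig}, moments have been a basic
tool for finding limiting eigenvalue distributions. They suit random regular
graphs especially well. Around most vertices such a graph is a tree up to
distance almost $\frac12\log_{d-1}n$, so almost $\log_{d-1}n$ moments of the
spectral measure at such a vertex are exactly those of the infinite tree.

McKay \cite{McK} used moments to identify the limit for the adjacency matrix.
Rates for growing degree were obtained by Dumitriu and Pal \cite{DP} and by
Tran, Vu and Wang \cite{TVW}. Geisinger \cite{Gei} proved the rate
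$1/\log_{d-1}n$ at fixed degree, and his main theorem allows a bounded random
potential of any strength. For the adjacency matrix, much finer local laws have
since been proved by much longer arguments \cite{HY}. For later work with a
potential see \cite{AS,LL}.

The difficulty in Geisinger's theorem is to pass from equal moments to close
distribution functions. With a potential, the spectral measure on the tree is
random and may have atoms; only its mean is known to have a bounded density.
The proof in \cite{Gei}, like the related estimates of Sodin \cite{Sod} and of
Feldheim and Sodin \cite{FS}, uses the Chebyshev--Markov--Stieltjes
construction \cite{Akh}. It takes the orthogonal polynomials of the random
measure, modifies one of them to place a zero at the given energy, and builds
Hermite interpolants above and below the step function. Gaussian quadrature
then bounds the error by a Christoffel number, and a second quadrature bounds
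that number by the integral of a Fej\'er kernel.

The purpose of this note is to remove all of these steps. We write the sign
function as an integral of $\lambda/(\lambda^2+y^2)$ over $y$, and we divide the
Fej\'er kernel by $\lambda^2+y^2$. This gives the last bound directly, in a few
lines (Proposition~\ref{pro:gen}). On the graph side, a single switching
replaces the enumeration of cycles and the subgraph estimates that \cite{Gei}
imports from \cite{MWW}. The only result quoted without proof in our treatment
of the density of states is the Kesten--McKay formula \eqref{eq:km}.

Theorems~\ref{thm:adj}--\ref{thm:rs} are Geisinger's. So are the choice of the
Fej\'er kernel and the idea of applying Wegner's estimate after a deterministic
comparison. Our contribution is the direct proof of that comparison, and the
device behind it has precedents. Integrals along the imaginary axis describe
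the interpolation error of $|x|^\alpha$ in work going back to Bernstein
\cite{Gan,Rev}, and similar formulas bound the error of the Lanczos method
\cite{CGMM}. Approximating the sign function to within a Fej\'er kernel is
familiar from the work of Beurling, Selberg and Vaaler \cite{Vaa}. The pairing
model \cite{Bol} and switchings \cite{MWW} are standard.

Section~\ref{sec:results} states the results. Section~\ref{sec:local} proves
the estimate at one vertex of a fixed graph, and Section~\ref{sec:graph}
averages it over the random graph. Section~\ref{sec:deloc}, on eigenvectors, is
a supplement that the main proof does not use. The appendix recalls the short
proof of Wegner's estimate.

\section{Notation and results}
\label{sec:results}

Let $G_n$ be uniformly distributed among the simple $d$-regular graphs on $n$
labeled vertices, where $d\ge3$ and $nd$ is even. The degree is fixed except in
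Theorem~\ref{thm:grow}. We write \emph{a.a.s.}\ for ``with probability tending
to one as $n\to\infty$''. Let $\T$ be the infinite $d$-regular tree. We put
\[
\ell=\log_{d-1}n ,\qquad F_\mu(t)=\mu((-\infty,t])
\]
for a measure $\mu$ on $\R$. The spectral measure of a self-adjoint operator
$H$ at a vertex $x$ is $I\mapsto(\delta_x,\chi_I(H)\delta_x)$.

\subsection{The adjacency matrix}

Let $\mu_{n,x}$ be the spectral measure at $x$ of the adjacency matrix $A_n$ of
$G_n$. The number of eigenvalues in $I$ is $\mathcal N_I=\sum_x\mu_{n,x}(I)$.
At every vertex, the adjacency operator $A_{\T}$ of the tree has the spectral
measure \cite{Kes,McK}
\begin{equation}
\label{eq:km}
\sigma_0(d\lambda)=\frac d{2\pi}\,
\frac{\sqrt{4(d-1)-\lambda^2}}{d^2-\lambda^2}\,d\lambda ,
\qquad |\lambda|\le2\sqrt{d-1}.
\end{equation}
In particular $\|A_{\T}\|=2\sqrt{d-1}$. The maximum $\gamma_d$ of this density
is $d/(4\pi(d-2))$ for $d\le6$ and $\sqrt{d-1}/(\pi d)$ for $d\ge7$.

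\begin{theorem}[{\cite[Theorem 2.1]{Gei}}]
\label{thm:adj}
Let $C>8\pi$ and $e_n=C\gamma_d\sqrt{d-1}/\ell$. Then a.a.s.
\[
\sup_{t\in\R}\frac1n\sum_{x\in G_n}
\bigl|F_{\mu_{n,x}}(t)-F_{\sigma_0}(t)\bigr|\le e_n ,
\]
and $|\mathcal N_I/n-\sigma_0(I)|\le\delta|I|$ for every $\delta>0$ and every
interval with $|I|\ge2e_n/\delta$.
\end{theorem}

For growing degree, let $\tilde\mu_{n,x}$, $\tilde{\mathcal N}_I$ and
$\tilde\sigma_0$ be the same objects for the operators divided by
$2\sqrt{d-1}$. Let $\sigma_\s$ be the semicircle law, with density
$\frac2\pi\sqrt{1-\lambda^2}$ on $[-1,1]$.

\begin{theorem}[{\cite[Theorem 2.2]{Gei}}]
\label{thm:grow}
Let $d=d_n\to\infty$, $C>8$ and $e_n=C(1/\ell+1/d)$. Then a.a.s.
\[
\sup_{t\in\R}\frac1n\sum_{x\in G_n}
\bigl|F_{\tilde\mu_{n,x}}(t)-F_{\sigma_\s}(t)\bigr|\le e_n ,
\]
and $|\tilde{\mathcal N}_I/n-\sigma_\s(I)|\le\delta|I|$ for every $\delta>0$
and every interval with $|I|\ge2e_n/\delta$.
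\end{theorem}

\subsection{Random Schr\"odinger operators}

Let $\rho$ be a bounded probability density supported in $(-\rho_0,\rho_0)$,
with $\rho_0<\infty$. On $G_n$ and on $\T$, let $V$ be multiplication by
independent random variables $\omega_y$ with density $\rho$, and set
\[
H_n=A_n+V,\qquad H_{\T}=A_{\T}+V .
\]
Their spectral measures are $\mu^V_{n,x}$ and $\mu^V_{\T,\hat x}$, and
$\mathcal N^V_I=\sum_x\mu^V_{n,x}(I)$. The expectation $\E$ is over the
potential only. The density of states $\sigma_\rho=\E\,\mu^V_{\T,\hat x}$ does
not depend on $\hat x\in\T$.

Let $B_R(x)$ consist of the vertices within distance $R$ of $x$, together with
the edges that have an endpoint at distance less than $R$. Let $R(x)\ge1$ be
the largest $R$ for which $B_R(x)\subset G_n$ has no cycle. Then $B_{R(x)}(x)$
is isomorphic to $B_{R(x)}(\hat x)\subset\T$. For each $x$, we couple the two
potentials so that they agree on these balls under such an isomorphism. Any
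coupling with this property is allowed, including the one defined in
\cite{Gei} through the universal cover.

The main theorem is the following.

\begin{theorem}[{\cite[Theorem 2.3]{Gei}}]
\label{thm:rs}
Let $C>4\pi$ and $e_n=C\|\rho\|_\infty(2\sqrt{d-1}+\rho_0)/\ell$. Then a.a.s.
\[
\sup_{t\in\R}\frac1n\sum_{x\in G_n}
\E\bigl|F_{\mu^V_{n,x}}(t)-F_{\mu^V_{\T,\hat x}}(t)\bigr|\le e_n ,
\]
and $|\E\,\mathcal N^V_I/n-\sigma_\rho(I)|\le\delta|I|$ for every $\delta>0$
and every interval with $|I|\ge2e_n/\delta$.
\end{theorem}

\section{An estimate for the integrated density of states on a fixed graph}
\label{sec:local}

We treat Theorems~\ref{thm:adj} and~\ref{thm:rs} together, with the notation
\[
\begin{array}{l|cccc}
 & \mu_x & \nu_x & L & W\\ \hline
\text{without potential} & \mu_{n,x} & \sigma_0 & 2\sqrt{d-1} & \gamma_d\\
\text{with potential} & \mu^V_{n,x} & \mu^V_{\T,\hat x}
 & 2\sqrt{d-1}+\rho_0 & \|\rho\|_\infty
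\end{array}
\]
In both cases $\nu_x$ is supported in $[-L,L]$ and $\E\nu_x$ has a density
bounded by $W$. With a potential, the density bound is Wegner's estimate
(Lemma~\ref{lem:wegner}).

\begin{theorem}
\label{thm:local}
For every simple $d$-regular graph $G_n$, every vertex $x$ and every $t\in\R$,
\[
\E\,|F_{\mu_x}(t)-F_{\nu_x}(t)|\le\frac{2\pi LW}{R(x)} .
\]
\end{theorem}

\subsection{Measures with equal moments}

\begin{proposition}
\label{pro:gen}
Let $K$ be an even real polynomial with $K(0)=1$, and with $K(y)\ge0$ and
$K(iy)\ge1$ for all $y\in\R$. Let $\mu$ and $\nu$ be compactly supported
probability measures whose moments agree up to order $\deg K$. Then
\[
|F_\mu(0)-F_\nu(0)|\le\int K\,d\nu .
\]
\end{proposition}

\begin{proof}
Put $\tau=\mu-\nu$ and let $y>0$. Since $K(\lambda)-K(iy)$ vanishes at
$\lambda=\pm iy$, the function $\lambda\,(K(\lambda)-K(iy))/(\lambda^2+y^2)$ is
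a polynomial of degree at most $\deg K$. Its $\tau$-integral is therefore zero,
and so
\[
\left|\int\frac{\lambda}{\lambda^2+y^2}\,d\tau\right|
=\frac1{K(iy)}\left|\int\frac{\lambda K(\lambda)}{\lambda^2+y^2}\,d\tau\right|
\le\int\frac{|\lambda|K(\lambda)}{\lambda^2+y^2}\,d(\mu+\nu).
\]
We have $\frac2\pi\int_0^\infty\frac{\lambda}{\lambda^2+y^2}\,dy=\sgn\lambda$,
with $\sgn0=0$. Integrating over $y$ and using Fubini's theorem gives
\[
\left|\int\sgn\lambda\,d\tau\right|\le\int_{\lambda\ne0}K\,d(\mu+\nu).
\]
Finally $2\chi_{(-\infty,0]}=1-\sgn+\chi_{\{0\}}$ and $K(0)=1$. Hence
\[
2\,|\tau((-\infty,0])|\le\int K\,d(\mu+\nu)=2\int K\,d\nu . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

Let $1\le R\le R(x)$. By induction on $j\le R$, the vector $H_n^j\delta_x$ is
supported in $B_j(x)$ and corresponds to $H_{\T}^j\delta_{\hat x}$ under the
isomorphism of the balls. The same holds with $V=0$. Taking inner products of
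these vectors shows that the moments of $\mu_x$ and $\nu_x$ agree up to order
$2R$.

Put $k=\lfloor R/2\rfloor$ and $m=2k+1\ge R$. Since $\cos2j\theta$ is a
polynomial of degree $|j|$ in $\cos2\theta=1-2\sin^2\theta$, the Fej\'er kernel
\begin{equation}
\label{eq:fejer}
K(\sin\theta)=\Bigl(\frac1m\sum_{j=-k}^k\cos2j\theta\Bigr)^2,
\qquad\theta\in\mathbb C,
\end{equation}
defines an even polynomial $K$ of degree $4k\le2R$. It is the square of a real
polynomial, and $K(0)=1$. For imaginary $\theta$ each cosine is at least $1$,
so $K(iy)\ge1$ for real $y$. The sum equals $\sum_je^{2ij\theta}$, so
orthogonality gives
\begin{equation}
\label{eq:mass}
\int_{-1}^1K(u)\,du\le\int_{-\pi/2}^{\pi/2}K(\sin\theta)\,d\theta
=\frac\pi m\le\frac\pi R .
\end{equation}

Equality of moments is preserved by affine changes of variable. Thus
Proposition~\ref{pro:gen} gives, for every realization of the potential,
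\begin{equation}
\label{eq:key}
|F_{\mu_x}(t)-F_{\nu_x}(t)|\le\int K\Bigl(\frac{\lambda-t}a\Bigr)\,
\nu_x(d\lambda),\qquad t\in\R,\ a>0 .
\end{equation}
For $|t|\le L$ we choose $a=2L$ and take expectations:
\[
\E\,|F_{\mu_x}(t)-F_{\nu_x}(t)|
\le W\int_{-L}^LK\Bigl(\frac{\lambda-t}{2L}\Bigr)d\lambda
\le2LW\int_{-1}^1K(u)\,du\le\frac{2\pi LW}R .
\]
Almost surely $F_{\nu_x}=0$ on $(-\infty,-L]$ and $F_{\nu_x}=1$ on
$[L,\infty)$. As $F_{\mu_x}$ is monotone, $|F_{\mu_x}-F_{\nu_x}|$ is largest on
each of these half-lines at its endpoint. This covers $|t|>L$. \qed

\section{Bounds on the rate of convergence for the random graph}
\label{sec:graph}

\subsection{Neighborhoods without cycles}

\begin{lemma}
\label{lem:tree}
For all $d\ge3$, $R\ge1$ and every vertex $x$, the probability that $R(x)<R$ is
at most $27(d-1)^{2R}/n$.
\end{lemma}

\begin{proof}
A ball of radius $R$ in $\T$ has $M$ vertices, where $d+1\le M\le3(d-1)^R$. We
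prove the bound $3M^2/n$. We may assume $n\ge12M$, since otherwise this bound
exceeds one.

Attach $d$ half-edges to every vertex, and choose a pairing of the half-edges
uniformly among those that give a simple graph. Every graph arises from
$(d!)^n$ pairings, so this generates $G_n$. Explore $B_R(x)$ breadth first,
revealing at each step the partner of one half-edge $h$. Stop if the partner
lies at a vertex already reached. There are fewer than $M$ steps, and $B_R(x)$
is a tree unless we stop in this way.

Condition on the pairs revealed before a given step, and fix a half-edge $h'$
at a reached vertex. Consider a pairing in which this step reveals $\{h,h'\}$.
Let $S$ consist of the reached vertices and the neighbors of the two vertices
carrying $h$ and $h'$. Then $|S|\le M+2d\le3M$. So there are at least
$nd-6dM\ge nd/2$ half-edges $a$ such that neither $a$ nor its partner $b$ lies
at a vertex of $S$. For each of them, the switching
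\[
\{h,h'\},\ \{a,b\}\ \longmapsto\ \{h,a\},\ \{h',b\}
\]
keeps the graph simple and preserves the revealed pairs. The new pairing
determines both $a$ and the old pairing. Hence $\{h,h'\}$ has conditional
probability at most $2/(nd)$. Summing over at most $dM$ choices of $h'$ and at
most $M$ steps gives $2M^2/n$.
\end{proof}

\subsection{Proof of the main results}

Let $\beta_R$ be the fraction of vertices with $R(x)<R$.

\begin{proof}[Proof of Theorems \ref{thm:adj} and \ref{thm:rs}]
Given $c>4\pi$, choose $0<\kappa<1/2$ with $2\pi/\kappa<c$, and let
$R=\lceil\kappa\ell\rceil$. By Lemma~\ref{lem:tree} the mean of $\beta_R$ is
$O(n^{2\kappa-1})$, so $\ell\beta_R\to0$ in probability. We use
Theorem~\ref{thm:local} at the vertices with $R(x)\ge R$ and the trivial bound
$1$ at the others. This gives, a.a.s.,
\[
\frac1n\sum_{x\in G_n}\sup_{t\in\R}\E\,|F_{\mu_x}(t)-F_{\nu_x}(t)|
\le\frac{2\pi LW}{\kappa\ell}+\beta_R\le\frac{cLW}\ell .
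\]
Taking $c=C$ proves the first claim of Theorem~\ref{thm:rs}, and taking $c=C/2$
proves that of Theorem~\ref{thm:adj}.

By taking left limits, the same bounds hold for open half-lines. A bounded
interval is a difference of two half-lines, so its error is at most $2e_n$.
This proves the claims about intervals.
\end{proof}

For growing degree $\ell$ may stay bounded, and then the rounding of $R$
matters. We make room for it by choosing $a$ in \eqref{eq:key} more carefully.

\begin{proof}[Proof of Theorem \ref{thm:grow}]
We may assume $\ell>8$, since otherwise $e_n>1$. Let $R=\lceil\ell/3\rceil$.
Then $2R\le2\ell/3+2\le11\ell/12$, so the mean of $\beta_R$ is at most
$27n^{-1/12}$. Again $\ell\beta_R\to0$ in probability.

By \eqref{eq:km}, the density of $\tilde\sigma_0$ with respect to $\sigma_\s$
is $d(d-1)/(d^2-4(d-1)\lambda^2)$. For $d\ge11$ this differs from $1$ by at
most $4/d$. In particular $|F_{\tilde\sigma_0}-F_{\sigma_\s}|\le4/d$.

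Let $f(\lambda)=\sqrt{(1-\lambda^2)_+}$, $|t|\le1$ and $a=1+|t|$. The average
of $f(t+au)$ and $f(t-au)$ is at most $f(t)$ if both points lie in $[-1,1]$, by
concavity, and it is at most $1/2$ otherwise. Also $af(t)\le3\sqrt3/4<1.3$ and
$a/2\le1$. Since $K$ is even, \eqref{eq:mass} gives
\[
\int K\Bigl(\frac{\lambda-t}a\Bigr)\sigma_\s(d\lambda)
=\frac{2a}\pi\int_{-1}^1K(u)\,\frac{f(t+au)+f(t-au)}2\,du
\le\frac{2.6}R\le\frac{7.8}\ell .
\]
If $R(x)\ge R$ and $d$ is large, the rescaled form of \eqref{eq:key} now yields
\[
|F_{\tilde\mu_{n,x}}(t)-F_{\tilde\sigma_0}(t)|
\le\Bigl(1+\frac4d\Bigr)\frac{7.8}\ell\le\frac8\ell .
\]
Monotonicity extends this to $|t|>1$. The average in the theorem is therefore
at most $8/\ell+4/d+\beta_R$, which is a.a.s.\ at most $e_n$. Intervals are
handled as before.
\end{proof}

\section{Delocalization of eigenvectors}
\label{sec:deloc}

The same kernel bounds eigenvectors directly, with no comparison of
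distribution functions. Removing a vertex from $\T$ leaves $d$ rooted branches.
Let $\Gamma_+(z)$ be the Green function, at the root, of the restriction of
$H_{\T}$ to one branch. Let $L=2\sqrt{d-1}+\rho_0$, and let $I\subset[-L,L]$ be
a measurable set with
\begin{equation}
\label{eq:inv}
J=\sup_{0<\eta\le1}\int_I\E\Bigl[\frac1{\im\Gamma_+(\lambda+i\eta)}\Bigr]
d\lambda<\infty .
\end{equation}
Let $(\varphi_j)$ be an orthonormal eigenbasis of $H_n$ with eigenvalues
$(\lambda_j)$. For a uniformly chosen vertex $x_0$, put
\[
S_r=\frac1{|B_r(x_0)|}\sum_{x\in B_r(x_0)}\ \sum_{\lambda_j\in I}
|\varphi_j(x_0)|^2|\varphi_j(x)|^2 .
\]

\begin{theorem}
\label{thm:deloc}
Assume \eqref{eq:inv}, and let $0<\varepsilon_n\to0$. For each sequence
$r=r_n\le\ln\ln n$ we have $S_r\le1/(\varepsilon_n\ell)$ a.a.s. Moreover,
a.a.s.\ $S_r\le1/(\varepsilon_n\sqrt\ell)$ holds for all $r\le\ln\ln n$ at
once. Here the probability refers to $G_n$, $x_0$ and $V$.
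\end{theorem}

\begin{rem}
The second bound is the conclusion of \cite[Theorem 5.3]{Gei}. There $I$ is
assumed to lie in the absolutely continuous spectrum of $H_{\T}$. That
assumption is used only to quote from \cite[Theorem 2.4]{AW} a uniform bound on
$\E[(\im\Gamma_+)^{-3-\delta}]$ for some $\delta>0$, which implies
\eqref{eq:inv}. We do not examine for which sets that bound holds, and we keep
\eqref{eq:inv} as an explicit hypothesis. The use of one branch and of spectral
averaging below follows \cite[Lemma 5.4]{Gei}. The gain from $\sqrt\ell$ to
$\ell$ comes from \eqref{eq:atom}.
\end{rem}

\begin{proof}
Let $R=\lceil\ell/4\rceil$ and $\eta=2L/R$, with $n$ so large that $\eta\le1$.
By Lemma~\ref{lem:tree}, a.a.s.\ $R(x_0)\ge R+\ln\ln n$. Fix such $G_n$ and
$x_0$. Let the two potentials agree on the balls of radius $R(x_0)$ around
$x_0$ and $\hat x_0$, and be independent otherwise. Let $x\in B_r(x_0)$
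correspond to $\hat x\in\T$. The moments of $\mu^V_{n,x}$ and
$\mu^V_{\T,\hat x}$ then agree up to order $2R$.

The sum in \eqref{eq:fejer} equals $\sin m\theta/\sin\theta$. Hence
$K(u)\le\min\{1,(Ru)^{-2}\}\le2/(1+R^2u^2)$ for $|u|\le1$. Let $\Gamma$ be the
Green function of $H_{\T}$ at $\hat x$. For $\lambda_j\in I$ we get
\begin{equation}
\label{eq:atom}
|\varphi_j(x)|^2
\le\int K\Bigl(\frac{\lambda-\lambda_j}{2L}\Bigr)d\mu^V_{n,x}
=\int K\Bigl(\frac{\lambda-\lambda_j}{2L}\Bigr)d\mu^V_{\T,\hat x}
\le2\eta\im\Gamma(\lambda_j+i\eta).
\end{equation}
The Schur complement formula reads
$\Gamma(z)^{-1}=\omega_{\hat x}-z-\sum_y\Gamma_y(z)$, where the $\Gamma_y$ are
the copies of $\Gamma_+$ on the branches at $\hat x$. So
$\im\Gamma\le|\Gamma|\le1/\im\Gamma_y$ for each $y$, and
\[
\sum_{\lambda_j\in I}|\varphi_j(x_0)|^2|\varphi_j(x)|^2
\le2\eta\int_I\frac{\mu^V_{n,x_0}(d\lambda)}{\im\Gamma_y(\lambda+i\eta)} .
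\]
Choose a branch that does not contain $\hat x_0$. Then $\Gamma_y$ does not
depend on $\omega_{x_0}$. Average first over $\omega_{x_0}$, using
Lemma~\ref{lem:wegner}, and then over the other variables. This gives
\[
\E S_r\le2\eta\|\rho\|_\infty J\le16L\|\rho\|_\infty J/\ell .
\]
Markov's inequality proves the first claim. A union bound over $r$ proves the
second, with failure probability $O(\varepsilon_n\ell^{-1/2}\ln\ln n)$ for the
fixed $G_n$ and $x_0$.
\end{proof}

\appendix

\section{Wegner's estimate}

We include the standard proof of the following bound \cite{Weg,SW}.

\begin{lemma}
\label{lem:wegner}
Let $\mu$ be the spectral measure of $H_n$ or $H_{\T}$ at a vertex $x$. With
the potential at all other vertices fixed, the average of $\mu$ over $\omega_x$
has a density bounded by $\|\rho\|_\infty$.
\end{lemma}

\begin{proof}
For $\im z>0$, let $g(z)=\int(\lambda-z)^{-1}\mu(d\lambda)$, and let $g_0(z)$
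be its value when $\omega_x=0$. The resolvent identity gives
$g(z)=(\omega_x-\xi)^{-1}$, where $\xi=-1/g_0(z)$ has positive imaginary part.
So the average of $\im g(z)$ is at most
$\|\rho\|_\infty\int_\R\im\frac1{v-\xi}\,dv=\pi\|\rho\|_\infty$. Stieltjes
inversion gives the claim.
\end{proof}

\end{document}
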